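\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Martingale transport and equilibrium with competing insiders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the single-period market of Rochet and Vila with $N$
  insiders in place of one, without assuming normality. Under a
  condition on the supports of the noise order $U$ and the stock value
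  $V$, an equilibrium exists for every square-integrable law of
  $(U,V)$. It can be chosen in pure strategies if this law has a
  density. In that case exactly one equilibrium outcome maximizes the
  potential of the Cournot game among the insiders, and it solves a
  martingale transport problem. For every $N\geq2$, other equilibria
  may exist. All equilibria have the same limit as $N\to\infty$: the
  total order converges to the isotonic regression of $U$ on $V$. For
  laws with a density, the price reveals $V$ in the limit if and only
  if $\E[U|V]$ is nondecreasing in $V$.
\end{abstract}

\begin{description}
\item[Keywords:] insider trading, Cournot competition, martingale
  optimal transport, maximal monotone set, information aggregation.
\item[AMS Subject Classification (2020):] 49Q22, 60G42, 91B24, 91G15.
\end{description}

\section{Introduction}

Let $Y=(U,V)$ be a square-integrable random vector with law $\nu$. We
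regard $V$ as the terminal value of a stock and $U$ as the order of
noise traders. There are $N$ insiders, who know $Y$ and submit market
orders $Q_1,\dots,Q_N$. A market maker sees only the sum
$R=U+Q_1+\dots+Q_N$ and sets the price $S=f(R)$. In an
\emph{equilibrium}, the price is efficient and no insider gains by
changing her order:
\[
  f(R)=\E[V|R],\qquad
  Q_i\in\argmax_{q\in\R}\ q\bigl(V-f(R-Q_i+q)\bigr).
\]

For $N=1$ this is the model of Rochet and Vila \cite{RV}, who proved
existence and uniqueness of equilibrium without normality. For
$N\geq2$ the insiders play a Cournot game whose price curve $f$ is
itself unknown. To our knowledge, existence has remained open in this
case, apart from the special laws that admit a linear equilibrium. We
answer the existence and uniqueness questions for every $N$.
\begin{enumerate}
\item Theorem~\ref{th:exist} constructs an equilibrium with a
  nondecreasing $f$ whenever, in each direction, $V$ is bounded or $U$
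  is unbounded. The strategies are \emph{pure} if $\nu$ vanishes on
  strictly decreasing sets.
\item Theorem~\ref{th:unique} shows that, if also $U$ and $V$ are
  atomless, then the orders and the price are unique among
  \emph{potential} equilibria, in which the insiders maximize the
  potential of their Cournot game.
\item Theorem~\ref{th:many} shows that uniqueness among \emph{all}
  equilibria fails for every $N\geq2$, even for a smooth compactly
  supported density.
\item Theorem~\ref{th:limit} finds the common limit of the total
  orders and of the expected profits of all equilibria as
  $N\to\infty$. For a law with a density, competition removes the
  profits and reveals $V$ exactly when $\E[U|V]$ is a nondecreasing
  function of $V$.
\end{enumerate}
The regularity conditions in (a) and (b) are satisfied by every law
with a density. Corollary~\ref{cor:cost} extends the existence result
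to quadratic trading costs. We treat a single stock only.

The construction rests on a transport problem with the objective
\[
  \E\bigl[\,|R-U|^a\,|V-S|^b\,\bigr],\qquad
  a:=\frac{2N}{N+1},\quad b:=\frac{2}{N+1}.
\]
The ratio $a/b=N$ makes the integrand a power of the Cournot potential
of Monderer and Shapley \cite{MS}, so that its maximizers over a price
curve are Nash equilibria. The sum $a+b=2$ makes the integrand
quadratic along straight lines. As a result, stationarity with respect
to the price curve is the efficiency condition. This choice of
exponents is the main new ingredient.

For $N=1$ we have $a=b=1$, and our dual problem is the variational
principle of \cite{RV}. Kramkov and Xu \cite{KX} related that principle
to backward martingale transport, described the solutions by hyperbolas
tangent to a maximal monotone set, and identified decreasing curves as
the obstruction to optimal maps. Kramkov and S\^irbu \cite{KS23,KS24}
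sharpened the regularity conditions and treated several stocks through
projections on maximal monotone sets. We use this geometric framework,
as well as the support condition from \cite{KS23}. For $N=1$, the
regularity assumptions of \cite{KX,KS23} are weaker than ours. Their
arguments depend on the bilinearity of the objective, which is lost for
$N\geq2$.

Competition among insiders in the market of Kyle \cite{Kyle} has been
studied mostly in the linear-Gaussian setting; see \cite{AP,HS} and,
recently, \cite{CL}. The existence of a linear equilibrium places
strong restrictions on the law \cite{BVH,NT01,NT04}. Non-Gaussian
values and several insiders appear in \cite{CW}, under the different
pricing mechanism of a limit order book. The closest work for $N\geq2$
is that of Lambert, Ostrovsky, and Panov \cite{LOP}. They allow general
Gaussian signals, including signals about $U$, and find a unique linear
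equilibrium. They also show that information aggregation in large
markets depends on the sign of the correlation between $U$ and $V$. For
fully informed insiders, Theorem~\ref{th:limit} extends this dichotomy
to all laws with a density and to all equilibria.

\subsection*{Notations}

Points of the plane are written as $x=(r,s)$ and $y=(u,v)$, and random
points as $X=(R,S)$ and $Y=(U,V)$. If $r'\geq r$ and $s'\leq s$, then
$x'$ is \emph{southeast} of $x$ and $x$ is \emph{northwest} of $x'$.

A set in $\R^2$ is \emph{monotone} if $(r-r')(s-s')\geq0$ for any two
of its points. It is \emph{strictly decreasing} if $(r-r')(s-s')<0$ for
any two distinct points. The family of maximal monotone sets is denoted
by $\M$. By the theorem of Minty \cite{Minty}, its elements are the
curves
\begin{equation}\label{eq:minty}
  G=\{(t+g(t),\,t-g(t)):\ t\in\R\},\qquad
  g:\R\to\R\text{ is $1$-Lipschitz},
\end{equation}
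and each of them meets every line of negative slope exactly once.

Relations between random variables hold almost surely. The probability
space is extended when necessary. We always assume that
$\E|Y|^2<\infty$, and we refer to the following conditions.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} Every strictly decreasing set is $\nu$-null.
\item\label{A2} The laws of $U$ and $V$ have no atoms.
\item\label{A3} If $V$ is unbounded above, then so is $U$. If $V$ is
  unbounded below, then so is $U$.
\end{enumerate}

\section{Transport problem and its dual}

Let $N\geq1$ be fixed. We define the continuous function
\[
  c(x,y):=\sgn\bigl((r-u)(v-s)\bigr)\,|r-u|^a\,|v-s|^b .
\]
It satisfies $|c(x,y)|\leq|x-y|^2$ and $c(-x,-y)=c(x,y)$. We call $y$ a
\emph{buyer at $x$} if $r>u$ and $s<v$, and a \emph{seller at $x$} if
$r<u$ and $s>v$. These are the two cases in which $c(x,y)>0$. For a
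buyer, $c(x,y)$ strictly increases when $x$ moves southeast. For a
seller, it strictly increases when $x$ moves northwest.

A \emph{plan} is the law of a pair $(X,Y)$ such that $Y$ has law $\nu$
and
\begin{equation}\label{eq:plan}
  \E[Y|X]=X,\qquad V-S=M(X)(R-U),
\end{equation}
for some Borel function $M:\R^2\to(0,\infty)$. Thus, given $X$, the
point $Y$ lies on a line of negative slope and has barycenter $X$. With
$\Gamma(\nu)$ denoting the family of plans, the primal problem is to
\begin{equation}\label{eq:primal}
  \text{maximize}\quad\int c\,d\gamma\quad\text{over}\quad
  \gamma\in\Gamma(\nu).
\end{equation}

For a set $F\subset\R^2$, let $\psi_F(y):=\sup_{x\in F}c(x,y)$. The
dual problem is to
\begin{equation}\label{eq:dual}
  \text{minimize}\quad\int\psi_G\,d\nu\quad\text{over}\quad G\in\M.
\end{equation}
If $G\in\M$, then $\psi_G=0$ on $G$ by monotonicity, and $\psi_G>0$
outside $G$ by maximality. We set
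\[
  P_G(y):=\argmax_{x\in G}c(x,y)\quad\text{if }y\notin G,\qquad
  P_G(y):=\{y\}\quad\text{if }y\in G.
\]

\begin{Theorem}\label{th:dual}
  Problems \eqref{eq:primal} and \eqref{eq:dual} have solutions and the
  same finite value. Moreover:
  \begin{enumerate}
  \item The law of $(X,Y)$ in $\Gamma(\nu)$ and a set $G\in\M$ are both
    optimal if and only if $X\in P_G(Y)$.
  \item Under \ref{A1}, there is a Borel map $T$ such that $X=T(Y)$
    whenever the law of $(X,Y)$ is an optimal plan. In particular, the
    optimal plan is unique.
  \end{enumerate}
\end{Theorem}

Five lemmas prepare the proof. We call $F\subset\R^2$
\emph{transversal} if every point of the plane has a point of $F$ to
its southeast or to its northwest. In this case $\psi_F\geq0$. A set is
transversal if it meets every vertical line, or every line of slope
$-1$. Hence, graphs of functions on $\R$ and elements of $\M$ are
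transversal.

The first lemma allows us to vary a price curve without preserving its
monotonicity. For $N=1$, compare \cite[Appendix~A]{KS24}.

\begin{Lemma}\label{lem:dom}
  If $F$ is transversal and $\psi_F$ is finite at some point, then
  $\psi_G\leq\psi_F$ for some $G\in\M$.
\end{Lemma}

\begin{proof}
  The point $(t'+h',t'-h')$ is southeast of $(t+h,t-h)$ if and only if
  $h'-|t-t'|\geq h$. Let
  \[
    g(t):=\sup\{h'-|t-t'|:\ (t'+h',t'-h')\in F\}.
  \]
  If $g$ is infinite at one point, then it is infinite everywhere.
  Every point then has a point of $F$ to its southeast, and
  $\psi_F\equiv\infty$. Thus $g$ is finite and $1$-Lipschitz. Let $G$
  be given by \eqref{eq:minty}.

  Take $x\in G$ and $\delta>0$. The point $x+(-\delta,\delta)$ has a
  point of $F$ to its southeast. The point $x+(\delta,-\delta)$ has
  none, so it has one to its northwest. For small $\delta$, it follows
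  that $\psi_F(y)\geq c(x+(-\delta,\delta),y)$ if $y$ is a buyer at
  $x$, and $\psi_F(y)\geq c(x+(\delta,-\delta),y)$ if $y$ is a seller
  at $x$. Letting $\delta\to0$ gives $c(x,y)\leq\psi_F(y)$. For all
  other $y$ we have $c(x,y)\leq0\leq\psi_F(y)$.
\end{proof}

\begin{Lemma}\label{lem:tangent}
  Let $G\in\M$ and $x\in P_G(y_1)\cap P_G(y_2)$, where $y_1$ is a buyer
  and $y_2$ is a seller at $x$. Then $y_1$, $x$, $y_2$ lie on one line,
  and $x$ is the only point of $G$ on the horizontal and vertical lines
  through $x$.
\end{Lemma}

\begin{proof}
  Another point of $G$ on the horizontal or vertical line would be
  southeast or northwest of $x$. It would give a larger value of $c$ to
  $y_1$ or to $y_2$. This proves the second assertion.

  Near $x$, the level curve of $c(\cdot,y_j)$ through $x$ is the graph
  of
  \[
    h_j(r'):=v_j-(v_j-s)\Bigl(\frac{r-u_j}{r'-u_j}\Bigr)^N,\qquad
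    h_j'(r)=N\,\frac{v_j-s}{r-u_j}.
  \]
  If the three points are not collinear, then $h_1'(r)\neq h_2'(r)$.
  We can then find $z=(r',s')$ close to $x$ with
  $h_2(r')<s'<h_1(r')$. For this point $c(z,y_j)>c(x,y_j)$, $j=1,2$.
  The set $G$ has a point southeast or northwest of $z$. The first case
  contradicts $x\in P_G(y_1)$, and the second contradicts
  $x\in P_G(y_2)$.
\end{proof}

For $G\in\M$, we write $r_-$ and $r_+$ for the infimum and the supremum
of the first coordinate on $G$, and $s_-$ and $s_+$ for those of the
second. Part~(b) below is a single-crossing argument in the spirit of
\cite{MiS}.

\begin{Lemma}\label{lem:ties}
  Let $G\in\M$.
  \begin{enumerate}
  \item If $u\notin[r_-,r_+]$ or $v\notin[s_-,s_+]$, then
    $\psi_G(y)=\infty$. If $r_-<u<r_+$ and $s_-<v<s_+$, then the set
    $\{x\in G: c(x,y)>0\}$ is bounded.
  \item The points $y$ at which $P_G(y)$ has more than one element are
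    covered by countably many strictly decreasing sets.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (a): We use the parameter $t$ from \eqref{eq:minty}. If $u>r_+$, then
  $s\to\infty$ as $t\to\infty$, and so $c(x,y)\to\infty$. The other
  three cases are similar. If $y$ is in the open rectangle, then $r-u$
  and $s-v$ have the same sign for large $|t|$, and so $c(x,y)<0$.

  (b): As $G$ is monotone, a point $y\notin G$ cannot be a buyer at one
  point of $G$ and a seller at another. By symmetry, it is enough to
  consider buyers. For a rational $\theta$, let $D_\theta$ consist of
  the buyers $y$ such that $P_G(y)$ contains a point with $r+s<\theta$
  and a point with $r+s>\theta$. These sets cover all buyers with
  several maximizers.

  Suppose that $D_\theta$ contains distinct $y$ and $y'$ with
  $u\leq u'$ and $v\leq v'$. Choose $x_1\in P_G(y')$ and
  $x_2\in P_G(y)$ with $r_1+s_1<\theta<r_2+s_2$. Then
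  \[
    u\leq u'<r_1\leq r_2,\qquad s_1\leq s_2<v\leq v'.
  \]
  The inequality $c(x_2,y)\geq c(x_1,y)$ forces $r_1<r_2$, and
  $c(x_1,y')\geq c(x_2,y')$ forces $s_1<s_2$. Therefore, the ratio
  \[
    \frac{c(x_2,y)}{c(x_1,y)}=
    \Bigl(1+\frac{r_2-r_1}{r_1-u}\Bigr)^a
    \Bigl(1-\frac{s_2-s_1}{v-s_1}\Bigr)^b
  \]
  is strictly increasing in $u$ and in $v$. However, it is at least $1$
  at $y$ and at most $1$ at $y'$. This contradiction shows that
  $D_\theta$ is strictly decreasing.
\end{proof}

\begin{Lemma}\label{lem:weak}
  Let $(X,Y)$ satisfy \eqref{eq:plan} and let $G\in\M$. Then
  $\E[c(X,Y)]\leq\E[\psi_G(Y)]$, with equality if and only if
  $X\in P_G(Y)$.
\end{Lemma}

\begin{proof}
  Let $M=M(X)$, and let $X'=(R',S')$ be the point where $G$ meets the
  line through $X$ of slope $-M$. This point is $X$-measurable. Since
  $Y$ lies on the same line and $a+b=2$,
  \[
    c(X,Y)=M^b(R-U)^2,\qquad c(X',Y)=M^b(R'-U)^2 .
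  \]
  The first variable is integrable, being at most $|X-Y|^2$. From
  $\E[U|X]=R$ we get
  \[
    \E[\psi_G(Y)]\geq\E[c(X',Y)]=\E[c(X,Y)]+\E[M^b(R'-R)^2].
  \]
  Hence, equality in the lemma holds if and only if $X=X'\in G$ and
  $c(X,Y)=\psi_G(Y)$. On $\{Y\in G\}$, the last identity means that
  $R=U$, that is, $X=Y$.
\end{proof}

The next lemma is the central step. It derives the martingale property
from a first variation of the dual problem.

\begin{Lemma}\label{lem:var}
  Suppose that $\nu$ has a density and a compact support. Then there
  are $G\in\M$ and a pair $(X,Y)$ satisfying \eqref{eq:plan} such that
  $X\in P_G(Y)$.
\end{Lemma}

\begin{proof}
  Let $[-L,L]^2$ contain the support of $\nu$. The value of
  \eqref{eq:dual} is finite, because $\psi_G(y)\leq(u-v)^2$ for the
  diagonal. If $|g(0)|>L$ in \eqref{eq:minty}, then the point with
  $t=0$ gives $\psi_G\geq(|g(0)|-L)^2$ on the square. A minimizing
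  sequence $(G_n)$ therefore has a subsequence along which $g_n\to g$
  locally uniformly. The limit set satisfies
  $\psi_G\leq\liminf\psi_{G_n}$. By Fatou's lemma, it is a minimizer.

  Lines, monotone sets, and strictly decreasing sets have Lebesgue
  measure zero. By Lemma~\ref{lem:ties}, for $\nu$-almost every $y$ we
  have that $y\notin G$, the set $\{x\in G:c(x,y)>0\}$ is bounded, and
  $P_G(y)$ is a single point $T(y)$. For a compact $K\subset G$, the
  relation $T(y)\in K$ means that $\psi_K(y)=\psi_G(y)$. Thus $T$ is
  Borel. We set $X:=T(Y)$.

  Let $\phi$ be a continuous function on $\R^2$ with compact support.
  For $|\epsilon|\leq1$, define
  \[
    F_\epsilon:=\{(r+\epsilon\phi(x),\,s):\ x\in G\}.
  \]
  By continuity, $F_\epsilon$ meets every line of slope $-1$, so it is
  transversal. In particular, $\psi_{F_\epsilon}$ is also the supremum
  over $F_\epsilon$ of the positive part
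  \[
    c^+(x,y)=(r-u)_+^a(v-s)_+^b+(u-r)_+^a(s-v)_+^b .
  \]
  As $a\geq1$, this function is Lipschitz in $r$, uniformly on bounded
  sets. It follows that
  $|\psi_{F_\epsilon}(Y)-\psi_G(Y)|\leq C|\epsilon|$ for a constant
  $C$. Lemma~\ref{lem:dom} and the minimality of $G$ now yield
  \begin{equation}\label{eq:min}
    \E[\psi_{F_\epsilon}(Y)]\geq\E[\psi_G(Y)].
  \end{equation}

  Fix $y$ as in the second paragraph. Outside any neighborhood of
  $T(y)$ in $G$, the function $c^+(\cdot,y)$ stays below $\psi_G(y)$ by
  a positive constant. For small $\epsilon$, only this neighborhood
  contributes to $\psi_{F_\epsilon}(y)$, and $c(\cdot,y)$ is smooth
  near $T(y)$. We obtain the envelope formula
  \[
    \frac{d}{d\epsilon}\psi_{F_\epsilon}(Y)\Big|_{\epsilon=0}
    =\phi(X)\,\partial_rc(X,Y)=a\,\phi(X)\,\frac{c(X,Y)}{R-U}.
  \]
  By \eqref{eq:min} and dominated convergence, this derivative has mean
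  zero. Since $\phi$ is arbitrary,
  \begin{equation}\label{eq:foc}
    \E\Bigl[\frac{c(X,Y)}{R-U}\Bigm|X\Bigr]=0 .
  \end{equation}

  The variable in \eqref{eq:foc} is strictly positive for buyers and
  strictly negative for sellers. Hence, for almost every $x$, the
  conditional law of $Y$ given $X=x$ charges both. By
  Lemma~\ref{lem:tangent}, it is carried by a line through $x$ with
  some slope $-M(x)<0$. The function $M$ can be taken Borel, as
  $M(X)=\E[|V-S|\,|X]/\E[|R-U|\,|X]$. On this line
  $c(X,Y)/(R-U)=M(X)^b(R-U)$. Thus \eqref{eq:foc} reads $\E[U|X]=R$,
  and then also $\E[V|X]=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
  Choose laws $\nu_n$ with densities and compact supports that converge
  weakly to $\nu$ and have bounded second moments. Let $G_n$ and
  $(X_n,Y_n)$ be given by Lemma~\ref{lem:var}. We have
  $\E|X_n|^2\leq\E|Y_n|^2$. Also $|g_n(0)|\leq|X_n|$, because
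  $X_n\in G_n$. Along a subsequence, $(X_n,Y_n)\to(X,Y)$ in law and
  $g_n\to g$ locally uniformly. Let $G$ correspond to $g$. The bound on
  second moments gives $\E[Y|X]=X$.

  On the support of the law of $(X_n,Y_n)$, we have $x\in G_n$ and
  $c(x,y)\geq c(z,y)$ for all $z\in G_n$. Every point in the support of
  the limit law is a limit of such points. Therefore,
  \[
    X\in G,\qquad c(X,Y)=\psi_G(Y).
  \]

  Let $\kappa_x$ be the conditional law of $Y$ given $X=x$. For almost
  every $x$, it has mean $x$ and is carried by points of three kinds:
  buyers at $x$, sellers at $x$, and points of $G$ on the horizontal or
  vertical line through $x$. Let $B:=\{x:\kappa_x(G)<1\}$. Take
  $x\in B$ and suppose, by symmetry, that $\kappa_x$ charges the
  buyers. Then $G$ has no point southeast of $x$ other than $x$. So all
  points of the first and third kinds are northwest of $x$. As the mean
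  is $x$, the measure $\kappa_x$ also charges the sellers. By
  Lemma~\ref{lem:tangent}, it is carried by a line of negative slope,
  and its only possible point of the third kind is $x$.

  On $\{X\notin B\}$ we have $Y\in G$, and we replace $X$ by $Y$ there.
  The new pair satisfies \eqref{eq:plan} and $X\in P_G(Y)$.
  Lemma~\ref{lem:weak} shows that its law and $G$ are optimal and that
  the two values agree. The same lemma then gives (a).

  For (b), fix an optimal $G$. By (a), every optimal plan satisfies
  $X\in P_G(Y)$. By \ref{A1} and Lemma~\ref{lem:ties}(b), the set
  $P_G(Y)$ has at most one element.
\end{proof}

\section{Existence of equilibrium}

In this section, an optimal plan supplies the total order and an
optimal set supplies the pricing rule.

\begin{Definition}\label{def:eq}
  Let $Q_1,\dots,Q_N$ be random variables, let $f:\R\to\R$ be a Borel
  function, and put $R:=U+\sum_iQ_i$. They form an \emph{equilibrium}
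  if $f(R)=\E[V|R]$ and, for $i=1,\dots,N$,
  \begin{equation}\label{eq:nash}
    Q_i\in\argmax_{q\in\R}\ q\bigl(V-f(R-Q_i+q)\bigr).
  \end{equation}
  The equilibrium is \emph{pure} if every $Q_i$ is a Borel function of
  $Y$. It is a \emph{potential} equilibrium if
  \begin{equation}\label{eq:pot}
    R\in\argmax_{r\in\R}\ c\bigl((r,f(r)),Y\bigr).
  \end{equation}
\end{Definition}

If an equilibrium is not pure, then the insiders share a randomization
device that the market maker does not observe. To explain
\eqref{eq:pot}, we recall from \cite{MS} that
\[
  q_1\cdots q_N\,\bigl(v-f(u+q_1+\dots+q_N)\bigr)
\]
is an ordinal potential for the Cournot game with positive orders. For
a given total $r$ with $f(r)<v$, it is largest at equal orders, where
it equals $N^{-N}c((r,f(r)),y)^{1/b}$. Sales are treated symmetrically.
For $N=1$, conditions \eqref{eq:nash} and \eqref{eq:pot} coincide.

\begin{Theorem}\label{th:exist}
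  Let $N\geq1$ and assume \ref{A3}. There is a potential equilibrium in
  which $f$ is nondecreasing, $Q_i=(R-U)/N$ for all $i$, and
  $\E[U|R]=R$. Under \ref{A1}, this equilibrium is pure.
\end{Theorem}

\begin{proof}
  Let the law of $(X,Y)$, $X=(R,S)$, and the set $G$ be optimal. Put
  $Q_i:=Q:=(R-U)/N$. We have $\E[U|R]=R$ by \eqref{eq:plan}. Under
  \ref{A1}, $Q$ is a function of $Y$ by Theorem~\ref{th:dual}(b).

  \emph{The pricing rule.} The section $G(r):=\{s:(r,s)\in G\}$ is a
  closed interval. It is nonempty for $r$ in an interval $I$, and it
  has more than one point for only countably many $r$. Let
  $f_0:=-\infty$ to the left of $I$ and $f_0:=+\infty$ to the right of
  $I$. For $r\in I$, choose $f_0(r)\in G(r)$, taking
  $f_0(r)=\E[S|R=r]$ if $r$ is an atom of $R$. Then $f_0$ is
  nondecreasing and $f_0(R)=\E[S|R]=\E[V|R]$.

  Let $v_-$ and $v_+$ be the essential infimum and supremum of $V$, and
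  \[
    f:=\max\bigl(v_-,\min(f_0,v_+)\bigr).
  \]
  Then $f(R)=f_0(R)=\E[V|R]$. Since $\psi_G(Y)<\infty$,
  Lemma~\ref{lem:ties}(a) gives $r_-\leq U\leq r_+$. If $v_+=\infty$,
  then $r_+=\infty$ by \ref{A3}, and so $f_0<\infty$. The lower bound
  is similar. Thus $f$ is real-valued.

  We claim that
  \begin{equation}\label{eq:bound}
    c\bigl((r,f(r)),Y\bigr)\leq\psi_G(Y),\qquad r\in\R.
  \end{equation}
  If $Y$ is a buyer at $(r,f(r))$, then $r>U\geq r_-$ and
  $f(r)<V\leq v_+$. It follows that $-\infty<f_0(r)\leq f(r)$. So
  $(r,f_0(r))$ belongs to $G$ and is southeast of $(r,f(r))$, which
  gives \eqref{eq:bound}. Sellers are handled in the same way. In all
  other cases the left side is nonpositive.

  \emph{The event $\{X=Y\}$.} Here $Q=0$ and $\psi_G(Y)=0$. By
  \eqref{eq:bound}, $q(V-f(U+q))\leq0$ for all $q$. Hence
  \eqref{eq:nash} and \eqref{eq:pot} hold.

  \emph{The event $\{X\neq Y\}$.} Here, by \eqref{eq:plan}, the
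  conditional law of $Y$ given $X$ charges both buyers and sellers.
  Lemma~\ref{lem:tangent} gives $G(R)=\{S\}$, so that $f(R)=S$. As
  $c(X,Y)=\psi_G(Y)$, relation \eqref{eq:pot} follows from
  \eqref{eq:bound}.

  To verify \eqref{eq:nash}, we may assume that $Q>0$ and $V>S$. If an
  insider changes her order to $q$, then the total becomes
  $r=U+(N-1)Q+q$. For $q\leq0$, we have $f(r)\leq S<V$ and the profit
  is nonpositive. It is also nonpositive if $q>0$ and $f(r)\geq V$. In
  the remaining case, the inequality between the arithmetic and
  geometric means and \eqref{eq:pot} give
  \[
    N^NQ^{N-1}q\,(V-f(r))\leq(r-U)^N(V-f(r))\leq(NQ)^N(V-S).
  \]
  Therefore, $q(V-f(r))\leq Q(V-S)$.
\end{proof}

A quadratic cost appears, for instance, when the insiders have
exponential utility and the stock pays $V$ plus an independent centered
Gaussian term.

\begin{Corollary}\label{cor:cost}
  Let $\rho\geq0$ and subtract $\rho q^2/2$ from the profit in
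  \eqref{eq:nash}. Under \ref{A3}, the resulting market has an
  equilibrium. It has a pure equilibrium if, in addition, $\nu$ has a
  density.
\end{Corollary}

\begin{proof}
  Let $k:=\rho/(N+1)$ and $\widetilde V:=V+kU$. The pair
  $(U,\widetilde V)$ inherits \ref{A3} and the existence of a density.
  Theorem~\ref{th:exist} gives for it an equilibrium without costs,
  with common order $Q$ and pricing rule $\widetilde f$. Set
  $f(r):=\widetilde f(r)-kr$. From $\E[U|R]=R$ we get $f(R)=\E[V|R]$.
  For $q=Q+\delta$, the identity $R-U=NQ$ yields
  \[
    q\bigl(V-f(R+\delta)\bigr)-\frac\rho2q^2=
    q\bigl(\widetilde V-\widetilde f(R+\delta)\bigr)
    +\frac{(N-1)k}{2}(Q^2-\delta^2).
  \]
  Both terms on the right are largest at $\delta=0$.
\end{proof}

\section{Uniqueness of equilibrium}

We now start from an arbitrary equilibrium. Its pricing rule is only
assumed to be Borel, and its orders are not assumed to be equal.

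\begin{Theorem}\label{th:unique}
  Assume \ref{A2}. Consider any equilibrium and let $X:=(R,f(R))$.
  \begin{enumerate}
  \item We have $Q_i=(R-U)/N$ for all $i$, and the law of $(X,Y)$ is a
    plan.
  \item If the equilibrium is potential, then this plan is optimal for
    \eqref{eq:primal}.
  \item Under \ref{A1}, all potential equilibria are pure and have the
    same orders and the same price.
  \end{enumerate}
\end{Theorem}

In particular, a potential equilibrium maximizes
$\E[|R-U|^a|V-S|^b]$ among all equilibria. The proof begins by
excluding degenerate trades.

\begin{Lemma}\label{lem:deg}
  Assume \ref{A2}. In every equilibrium, $Q_i$ and $V-f(R)$ have the
  same sign for all $i$. In particular, they vanish together.
\end{Lemma}

\begin{proof}
  Let $S:=f(R)$. The profit $Q_i(V-S)$ is nonnegative, since the order
  $q=0$ is available. If it is zero, then \eqref{eq:nash} shows that
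  $(R-Q_i,V)$ belongs to
  \[
    H:=\{(w,v):\ f\leq v\text{ on }(-\infty,w),\ \
    f\geq v\text{ on }(w,\infty)\}.
  \]

  Suppose that $V=S$ and $Q_i>0$. Then $V$ belongs to the set of those
  $v$ for which there are $w<r$ with $(w,v)\in H$ and $f(r)=v$. If
  $v<v'$ are two such values, then $f(r)<v'$ implies that $r\leq w'$.
  The intervals $(w,r)$ of different values are thus disjoint, and the
  set is countable. By \ref{A2}, our event is null. The case $Q_i<0$ is
  symmetric.

  Suppose now that $V\neq S$ and $Q_i=0$. Then $R\in J_+\cup J_-$,
  where $J_\pm$ consists of those $r$ for which $(r,v)\in H$ for some
  $v$ with $\pm(v-f(r))>0$. If $r<r'$ belong to $J_+$, then
  $f(r')\geq v$. So the intervals $(f(r),v)$ of different points are
  disjoint, and $J_+$ is countable. The same holds for $J_-$. By
  symmetry, it suffices to show that $\{R=r,\,V\neq S\}$ is null for
  $r\in J_+$.

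  We have $f\geq v>f(r)$ on $(r,\infty)$. On $\{R=r,\,V<S\}$ no insider
  buys, as she would make a loss. No insider sells either: by reducing
  her sale slightly, she would raise the price from $f(r)$ to at least
  $v$ and earn more. Hence $U=r$ on this event, which is null by
  \ref{A2}. Since $\E[(V-S)1_{\{R=r\}}]=0$, the event
  $\{R=r,\,V>S\}$ is null as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
  (a): We condition on $R=r$. If $V=f(r)$ with conditional probability
  one, then all orders vanish by Lemma~\ref{lem:deg}, and we set
  $M:=1$. Otherwise, efficiency shows that $V-f(r)$ takes both signs.
  Consider a realization with $V=v_1>f(r)$ and one with $V=v_2<f(r)$.
  Let $q_1>0$ and $q_2<0$ be the orders of any insiders in these
  realizations. For small $|\delta|$, condition \eqref{eq:nash} gives
  \[
    h_1(\delta)\leq f(r+\delta)\leq h_2(\delta),\qquad
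    h_j(\delta):=v_j-\frac{q_j}{q_j+\delta}\,(v_j-f(r)).
  \]
  The functions $h_j$ are smooth and equal $f(r)$ at $\delta=0$.
  Therefore, $f$ is differentiable at $r$ and
  \[
    f'(r)=\frac{v_j-f(r)}{q_j}>0,\qquad j=1,2 .
  \]
  Together with Lemma~\ref{lem:deg}, this yields
  $Q_i=(V-f(r))/f'(r)$ for all $i$. We set $M:=f'(r)/N$.

  In both cases the orders are equal and $V-f(R)=M(R-U)$, where $M>0$
  is a Borel function of $R$. Efficiency then gives $\E[U|R]=R$, and
  \eqref{eq:plan} holds.

  (b): The graph $F$ of $f$ is transversal, and $c(X,Y)=\psi_F(Y)$ by
  \eqref{eq:pot}. Lemma~\ref{lem:dom} provides $G\in\M$ with
  $\E[\psi_G(Y)]\leq\E[c(X,Y)]$. By Lemma~\ref{lem:weak}, the plan is
  optimal.

  (c): This follows from (a), (b), and Theorem~\ref{th:dual}(b).
\end{proof}

For $N=1$ every equilibrium is potential. With competing insiders, the
refinement cannot be dropped.

\begin{Theorem}\label{th:many}
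  For every $N\geq2$, there is a law $\nu$ with a smooth compactly
  supported density that has two pure equilibria with nondecreasing
  pricing rules, different total orders, and different prices.
\end{Theorem}

\begin{proof}
  Let $z_0:=(N+1)/(2N)$, so that $1/N<z_0<1$. Take independent random
  variables $W$ and $Z$ with smooth densities. The density of $W$ is
  positive on $(2,3)$ and zero elsewhere. The density of $Z$ is even
  and has a compact support in $\{z_0<|z|<1\}$. Define
  \begin{gather*}
    U:=W(1-NZ)-1,\qquad V:=1-\frac{1-Z}{W},\qquad Q_i:=WZ,\\
    f(r):=r\quad(r\leq0),\qquad f(r):=\frac{r}{1+r}\quad(r\geq0).
  \end{gather*}
  Then $R=W-1$ and $V-f(R)=Z/W$. Since $Z$ is centered and independent
  of $W$, the price is efficient.

  We have $(1+U)(1-V)=(1-NZ)(1-Z)$. This quadratic function of $Z$ has
  its vertex at $z_0$. It is negative on $(z_0,1)$ and greater than $1$
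  on $(-1,-z_0)$. Hence $Z$, and then $W=(1-Z)/(1-V)$, are smooth
  functions of $Y$. It follows that the orders are pure and that $Y$
  has a smooth compactly supported density.

  We verify \eqref{eq:nash}. Let $k:=1-Z\in(0,2)$. The order $q=w-kW$
  produces the total $r=w-1$. If $w>0$, then at the price $r/(1+r)$ it
  earns
  \[
    (w-kW)\Bigl(\frac1w-\frac kW\Bigr)
    =1+k^2-k\Bigl(\frac wW+\frac Ww\Bigr)\leq(1-k)^2,
  \]
  with equality at $w=W$. This settles all deviations with $r\geq0$.
  Let $r<0$. A purchase has $w>0$ and is made at the price
  $r\geq r/(1+r)$, so it earns no more. A sale is made at the price
  $r<0<V$ and loses money. Thus we have an equilibrium.

  Theorem~\ref{th:exist} gives a pure potential equilibrium. Let
  $X^*=(R^*,S^*)$ be its total order and price, and let $G$ be an
  optimal set. By Theorems~\ref{th:unique} and~\ref{th:dual},
  $X^*\in P_G(Y)$ and $\E[Y|X^*]=X^*$. If $R^*=R$, then $S^*=f(R)$ by
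  efficiency. Conversely, let $S^*=f(R)$. This variable is atomless and
  $G$ has only countably many horizontal segments, so $R^*$ is a
  function of $S^*$. Then $R^*=\E[U|S^*]=\E[U|R]=R$.

  It remains to exclude that $X^*=(R,f(R))$. In this case, the closed
  set $G$ contains the graph of $f$ over $[1,2]$. On $\{Z>z_0\}$, put
  $r=W(1+t)-1$. Up to a term that does not depend on $t$, the logarithm
  of $(r-U)^N(V-f(r))$ equals
  \[
    N\log(t+NZ)+\log\Bigl(\frac1{1+t}-1+Z\Bigr).
  \]
  At $t=0$, its first derivative is zero and its second derivative is
  $2(Z-z_0)/Z^2>0$. So $X^*$ is a strict local minimum of $c(\cdot,Y)$
  on $G$, contrary to $X^*\in P_G(Y)$.
\end{proof}

\section{Competitive limit}

We keep $Y$ fixed and let the number of insiders grow. Denote by
$\mathcal I$ the closed convex cone in $L^2$ formed by the
nondecreasing functions of $V$. The \emph{isotonic regression}
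$\widehat U$ of $U$ on $V$ is the projection of $U$ on $\mathcal I$. It
is the only element of $\mathcal I$ such that
\begin{equation}\label{eq:iso}
  \E[(U-\widehat U)\widehat U]=0,\qquad
  \E[(U-\widehat U)\xi]\leq0,\quad\xi\in\mathcal I.
\end{equation}

\begin{Theorem}\label{th:limit}
  Assume \ref{A2}. For each $N$, let $R_N$ and $S_N$ be the total order
  and the price in an arbitrary equilibrium with $N$ insiders, and let
  $\Pi_N:=\E[(R_N-U)(V-S_N)]$ be their total expected profit. Then
  \[
    R_N\to\widehat U\quad\text{in }L^2,\qquad
    \Pi_N\to\E[(\widehat U-U)V].
  \]
  If $\nu$ has a density, then the following assertions are equivalent:
  \begin{enumerate}
  \item $\E[U|V]$ is a nondecreasing function of $V$.
  \item $\Pi_N\to0$.
  \item $S_N\to V$ in $L^2$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Let $f_N$ be the pricing rule. By Theorem~\ref{th:unique}(a),
  \[
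    R_N=\E[U|R_N],\qquad S_N=\E[V|R_N],
  \]
  and $V-S_N$ has the sign of $R_N-U$. In particular, the sequences
  $(R_N^2)$ and $(S_N^2)$ are uniformly integrable. The order
  $q_N:=(R_N-U)/N$ and the profit $\pi_N:=q_N(V-S_N)$ of one insider
  tend to zero in $L^1$.

  Suppose that $(R_N,U,V)\to(R,U,V)$ in law along a subsequence. We
  claim that the law of $(R,V)$ has a monotone support. Otherwise, the
  support contains $(r,v)$ and $(r',v')$ with $r'<r$ and $v<v'$. Let
  $m:=(r+r')/2$. An insider can move the total order to $m$, so
  \[
    (m-R_N+q_N)\bigl(V-f_N(m)\bigr)\leq\pi_N .
  \]
  This inequality holds on the support of the law of
  $(R_N,V,q_N,\pi_N)$. These supports contain points converging to
  $(r',v',0,0)$, which gives $\liminf f_N(m)\geq v'$. They also contain
  points converging to $(r,v,0,0)$, which gives
  $\limsup f_N(m)\leq v$. This contradiction proves the claim. As $V$
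  is atomless, it follows that $R\in\mathcal I$.

  For a bounded continuous nondecreasing function $h$,
  \[
    \E[(U-R_N)h(V)]=\E\bigl[(U-R_N)(h(V)-h(S_N))\bigr]\leq0 .
  \]
  We also have $\E[(U-R_N)R_N]=0$. Both relations pass to the limit by
  uniform integrability. The variables $h(V)$ are dense in
  $\mathcal I$, so \eqref{eq:iso} gives $R=\widehat U$.

  Thus $(R_N,V)\to(\widehat U,V)$ in law along the whole sequence.
  Since $\widehat U$ is a monotone function of the atomless variable
  $V$, the continuous mapping theorem shows that $R_N-\widehat U\to0$
  in probability. By uniform integrability, the convergence holds in
  $L^2$. As $\E[(R_N-U)S_N]=0$,
  \[
    \Pi_N=\E[(R_N-U)V]\to\E[(\widehat U-U)V].
  \]

  (a) $\iff$ (b): By \eqref{eq:iso}, $\E[\widehat U-U]=0$ and
  $K(t):=\E[(\widehat U-U)1_{\{V>t\}}]\geq0$. Fubini's theorem gives
  $\E[(\widehat U-U)V]=\int K(t)\,dt$. The function $K$ is continuous,
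  so the integral vanishes if and only if $K\equiv0$. This means that
  $\E[U|V]=\widehat U$, which is equivalent to (a).

  (b) $\iff$ (c): We have $\Pi_N=\E[|R_N-U|\,|V-S_N|]$. The first
  factor converges in $L^2$ to $|\widehat U-U|$, which is strictly
  positive because $\nu$ has a density. Hence (b) implies that
  $S_N\to V$ in probability, and then in $L^2$. The converse follows
  from the Cauchy--Schwarz inequality.
\end{proof}

Condition (a) holds, in particular, for independent $U$ and $V$. Our
last example recovers the Gaussian case, which is covered by
\cite{LOP}.

\begin{Example}
  Let $Y$ be centered, Gaussian, and non-degenerate, with covariances
  $\sigma_{uu}$, $\sigma_{uv}$, and $\sigma_{vv}$. If $G$ is the line
  $s=\lambda r$ with $\lambda>0$, then $P_G(Y)$ consists of
  $X=(R,\lambda R)$, where
  \[
    R=\frac{NV+\lambda U}{(N+1)\lambda},\qquad
    V-\lambda R=\frac\lambda N\,(R-U).
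  \]
  The martingale property holds if and only if $R$ and $R-U$ are
  uncorrelated, that is,
  \[
    \sigma_{uu}\lambda^2+(N-1)\sigma_{uv}\lambda=N\sigma_{vv}.
  \]
  This equation has exactly one positive root. By
  Theorems~\ref{th:dual}, \ref{th:exist}, and~\ref{th:unique}, every
  potential equilibrium has the resulting linear order and price.

  Here $\widehat U=\max(\sigma_{uv},0)V/\sigma_{vv}$. By
  Theorem~\ref{th:limit}, the total expected profit tends to
  $\max(-\sigma_{uv},0)$ along any sequence of equilibria. We do not
  know whether non-potential equilibria with other outcomes exist for
  Gaussian $Y$.
\end{Example}

\end{document}
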